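# Exact domain wall phase diagram of the $t$–$J_z$ chain in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that a magnetic field splits the ground state of the $t$–$J_z$ chain into domains with hidden Néel order and fully polarized domains. We prove this in the thermodynamic limit, at every filling and every field, for all $J_z\ge 2t$ and in a window of couplings below $2t$, where the Néel domains are Haldane conductors. The energy, the critical fields, the magnetization and the densities of the domains then follow exactly from two Bethe ansatz equations of state. The field compresses the Haldane domains and turns them into Ising insulators at a third critical field. For every $0<J_z<2t$ we give an explicit field below which the Haldane conductor remains unmagnetized. We also prove that the domain picture fails at weak coupling near unit filling, where ground states have a finite density of domain walls.

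***Introduction.*** Haldane order can coexist with gapless charge excitations [1–3]. A simple example is the $t$–$J_z$ chain, which Montorsi, Fazzini and Barbiero proposed to realize with dressed Rydberg atoms [4]. At zero field the spins of the particles alternate, and Batista and Ortiz used this fact to map the model to an integrable chain of spinless fermions [5]. The string order follows from that mapping [4].

Much less is known in a field. The whole sequence of spins is conserved [5,6], so exponentially many sectors compete. The Bethe ansatz solves the alternating and the polarized ones. Using density matrix renormalization group (DMRG) calculations on 80 sites at half filling, Ref. [4] found that intermediate fields select domains of these two types. To our knowledge there is no proof of this, and no exact expression for the phase boundaries. The closest rigorous results concern segregation in the Falicov–Kimball model [7,8]. They rely on one-particle spectra, whereas here each sector is an interacting problem.

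We obtain a lower bound on the energy of every spin sequence, and show that the domain state attains it. This solves the model at finite field for all $J_z\geq 2t$ and for $J_z$ slightly below $2t$. We then show that some restriction on $J_z$ is necessary.

***Model.*** We consider $N$ particles on an open chain of $L$ sites, with no double occupancy and $N/L\to n\in(0,1)$:

$$
H=-\sum_{i,\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+\mathrm{h.c.})+\sum_i\left(J S_i^zS_{i+1}^z+\delta S_i^z\right). \tag{1}
$$

As in [4], $t=1$ and $S_i^z=n_{i\uparrow}-n_{i\downarrow}$. We take $J\equiv J_z>0$ and $\delta\ge0$, and put $\varepsilon=2-J$. The limiting ground state energy per site is $e(n,\delta)$. Particles never exchange, so they may be treated as hard-core bosons. Ground states are always chosen with a definite spin sequence.

The alternating ($X=A$) and polarized ($X=F$) sectors are spinless $t$–$V$ chains with $V_A=-J$ and $V_F=J$. Let $e_X(\rho)$ be their energies per site at density $\rho$, without the Zeeman term, and let $U_X=2+V_X$. We use the following known facts [9,10].

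- For $V_X>-2$, $e_X$ is given by the linear Bethe integral equation of the XXZ chain. It is strictly convex and $e_X'(0)=-2$. It is differentiable, except at $\rho=1/2$ when $V_X>2$.
- For $V_X\le-2$, $e_X(\rho)=V_X\rho$.
- Particle–hole symmetry gives $e_X(1-\rho)=e_X(\rho)+V_X(1-2\rho)$.

The chemical potential at pressure $p\geq0$ is

$$
\mu_X(p)=\inf_{0<\rho\le1}\frac{e_X(\rho)+p}{\rho}. \tag{2}
$$

For $p>0$ there is a unique minimizer $n_X(p)$. It is nondecreasing in $p$, satisfies $\mu_X'=1/n_X$, and equals one exactly when $p\ge U_X$. The pressure of phase $X$ at the given filling is $p_X=ne_X'(n^-)-e_X(n)$.

***Phase diagram at finite $\delta$.*** A *domain* is a maximal run of consecutive pairs of particles that are all antiparallel, all $\downarrow\downarrow$, or all $\uparrow\uparrow$. A domain $D$ contains $q_D$ pairs and has length $\ell_D$.

**Theorem 1.** *For every $n\in(0,1)$ there is $\varepsilon_0(n)>0$ such that the following holds for all $J>2-\varepsilon_0(n)$. One has $p_A<p_F$, and $\mu_F-\mu_A$ increases strictly on $[p_A,p_F]$ from a value $\delta_1$ to a value $\delta_2$. The energy is*

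$$
e(n,\delta)=\begin{cases}
e_A(n), & \delta\le\delta_1,\\
n\mu_A(p)-p, & \delta_1\le\delta\le\delta_2,\\
e_F(n)-\delta n, & \delta\ge\delta_2,
\end{cases} \tag{3}
$$

*where $p\in[p_A,p_F]$ solves $\mu_F(p)-\mu_A(p)=\delta$.*

*Let $\delta_1<\delta<\delta_2$ and $n_X=n_X(p)$. Then $n_F<n<n_A$, and every ground state has these properties:*

*(i) It has $o(L)$ domains and $o(L)$ pairs $\uparrow\uparrow$.*

*(ii) Alternating and $\downarrow$ domains have densities $n_A$ and $n_F$, in the sense that $\sum_D\langle|\ell_D-q_D/n_{X(D)}|\rangle=o(L)$.*

*(iii) Its magnetization satisfies*

$$
-\frac{S^z_{\rm tot}}{L}\longrightarrow n_F\,\frac{n_A-n}{n_A-n_F}. \tag{4}
$$

We describe the consequences before giving the proof. For $J\ge2$ we have $n_A=1$ and $\mu_A=p-J$, so

$$
\delta_1=J-2,\qquad \delta_2=J+e_F(n)+(1-n)e_F'(n^-). \tag{5}
$$

At $n=1/2$ and $J=2\cosh\zeta$, the known energy and critical field of the XXZ chain [9,11] give

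$$
\delta_2=2J-\sinh\zeta\sum_{k\in\mathbb Z}\frac{e^{-|k|\zeta}+(-1)^k}{\cosh k\zeta}. \tag{6}
$$

This tends to $4-2\ln2$ as $J\to2$ and equals $J+2+o(1)$ at large $J$. With the normalization of Eq. (1), the strong coupling slope of the saturation line is therefore 1, rather than the value 2 anticipated in [4].

For $2-\varepsilon_0<J<2$ the proof shows that $p_A<\varepsilon<p_F$. There is then a third critical field in $(\delta_1,\delta_2)$, independent of $n$:

$$
\delta_*=\mu_F(2-J)+2J-2. \tag{7}
$$

For $\delta_1<\delta<\delta_*$ the alternating domains are Haldane conductors, and their density rises from $n$ to 1 with the field. Above $\delta_*$ they are Ising insulators. In particular, the coexisting phases do not have the equal fillings described in [4].

Inside an alternating domain, the string operator $-S_i^ze^{i\pi\sum_{i<l<j}S_l^z}S_j^z$ equals $n_in_j$ [4]. By (i) and (ii), its average over the sites of a typical domain tends to $n_A(p)^2$. The field thus raises the string order in these domains from $n^2$ to 1.

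***Gap representation at fixed pressure.*** We describe a configuration by the numbers $h_k$ of holes between consecutive particles, and fix the pressure rather than the length. These are the usual variables for classical one dimensional fluids [12]. The hopping becomes that of the phase model [13].

Let $\mathbf e_k$ be the $k$th unit vector, and define

$$
(\phi_k\psi)(h)=\psi(h+\mathbf e_k),\qquad P_k=\phi_k^\dagger\phi_k=\mathbb 1[h_k\ge1],\qquad C_k=1-P_k .
$$

The particle between gaps $k$ and $k+1$ hops through $T_k=\phi_k^\dagger\phi_{k+1}+\mathrm{h.c.}$, with $\|T_k\|\le2$. For $p>0$ and a string $b\in\{A,F\}^q$, put $V_k=V_{b_k}$, $U_k=2+V_k$, and

$$
\mathcal H_b^0=\sum_{k=1}^q(2+V_kC_k+ph_k)-\sum_{k=1}^{q-1}T_k. \tag{8}
$$

Here the two end particles are frozen. To free them, set $\phi_0=\phi_{q+1}=1$ and

$$
\mathcal H_b=\mathcal H_b^0+2-T_0-T_q=\sum_{k=0}^qK_k+\sum_{k=1}^q(U_kC_k+ph_k), \tag{9}
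$$

where $K_k=(\phi_k-\phi_{k+1})^\dagger(\phi_k-\phi_{k+1})$.

Both operators have compact resolvent and nonnegative ground states. The eigenvalue equation shows that all moments of $h$ are finite in these states. Their energies $G^0(b)$ and $G(b)$ differ by at most 6.

Since $\mathcal H^0_b$ conserves the number of holes, product states show that $G^0$ is subadditive under concatenation. Hence

$$
G^0(X^q)\ge qg_X,\qquad g_X\equiv\lim_{q\to\infty}\frac{G^0(X^q)}q=\mu_X(p)+2-p. \tag{10}
$$

The state without holes gives $g_A\le\varepsilon$. Equation (9) gives $g_X\ge0$ whenever $U_X\ge0$.

We also have

$$
G(X^q)\ge qg_X. \tag{11}
$$

To see this, join a ground state $\psi$ to its mirror image. The shared particle contributes $2\|\phi_q\psi\|^2-2\langle\psi,\phi_q\psi\rangle^2\le2\|(\phi_q-1)\psi\|^2$. Thus $G(X^{2q})\le2G(X^q)$, and iteration gives (11).

**Lemma 1.** *Let $\Lambda=\lceil p^{-1/3}\rceil$. For arbitrary real couplings $V_k$, the ground state of (9) satisfies*

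$$
\langle h_k\rangle\le3\Lambda\langle P_k\rangle, \tag{12}
$$

$$
\langle C_k\rangle\ge\frac{p|V_k|}{1+p|V_k|}\quad\text{if }V_k<0. \tag{13}
$$

*Proof.* Let $\psi_j$ be the component with $h_k=j$. Put $\omega_j=\|\psi_j\|^2$ and

$$
\tau_j=\langle\psi_{j+1},(\phi_{k-1}+\phi_{k+1})\psi_j\rangle\le2\sqrt{\omega_j\omega_{j+1}}.
$$

For $r\ge1$, take the trial state whose component with $h_k=j$ is $f_{j+r}\psi_{j+r}$. Its expectation of $\mathcal H_b-G(b)$ is nonnegative. By the eigenvalue equation, this reads

$$
pr\sum_{j\ge r}f_j^2\omega_j\le f_r^2(\tau_{r-1}+V_k\omega_r)+\sum_{j\ge r}(f_{j+1}-f_j)^2\tau_j .
$$

The choice $r=\Lambda$, $f_j=j-\Lambda$ gives $\langle(h_k-\Lambda)_+^2\rangle\le2\Lambda^2\langle P_k\rangle$. Cauchy–Schwarz then gives $\langle h_k\rangle\le(1+\sqrt2)\Lambda\langle P_k\rangle$.

The choice $r=1$, $f_j=1$ gives $p(1-\omega_0)\le2\sqrt{\omega_0\omega_1}-|V_k|\omega_1\le\omega_0/|V_k|$, which is (13). ∎

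***Stability of the Haldane conductor.*** Lemma 1 already yields a magnetization plateau throughout the conducting phase.

**Theorem 2.** *Let $0<J<2$, $0<n<1$, and*

$$
\delta<\delta_0\equiv J-\frac{\ln(1+Jp_A)}{p_A}.
$$

*Then $e(n,\delta)=e_A(n)$, and every ground state has $o(L)$ parallel pairs of consecutive spins.*

*Proof.* Strict convexity gives $p_A>0$, so $\delta_0>0$. Work at $p=p_A$, and let the spin sequence have $N_\parallel$ parallel pairs. Starting from $A^{N-1}$, raise their couplings one at a time from $-J$ to $J$. By the Hellmann–Feynman formula and (13), each change raises $G$ by at least

$$
\int_0^J\frac{pv}{1+pv}\,dv=\delta_0 .
$$

The Zeeman energy is at least $-\delta(N_\parallel+1)$. Using (11),

$$
H+2N+p(L-N)\ge Ng_A+(\delta_0-\delta)N_\parallel-O(1).
$$

Equivalently, $H\ge Le_A(n)+(\delta_0-\delta)N_\parallel-o(L)$. The alternating sector has energy $Le_A(n)+o(L)$, and both claims follow. ∎

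***Removal of an antiferromagnetic domain.*** We now prove that domain walls cannot lower the energy. Call $b$ *admissible* if it begins and ends with $F$ and each maximal run of $A$'s has length at least two. Let $N_X$ count its letters $X$.

**Proposition.** *For each $\theta\in(0,1]$ there is $\varepsilon_1(\theta)>0$ with the following property. If $p>0$, $\varepsilon\le\varepsilon_1$ and $p\ge\theta\varepsilon$, then every admissible $b$ satisfies*

$$
G(b)\ge N_Ag_A+N_Fg_F+c\sum_{A\text{-runs}}\langle P_{\rm first}+P_{\rm last}\rangle . \tag{14}
$$

*Here $c=c(p,J)>0$, the expectation is in the ground state of $\mathcal H_b$, and "first" and "last" denote the end gaps of the run.*

For $J\ge2$ the hypotheses hold at every $p>0$. We take $\varepsilon_1\le1/4$ throughout.

Our trial states are square roots of marginal distributions, in the spirit of the Hoffmann-Ostenhof inequality [14]. Let a map $\Phi$ discard some gaps and add each remaining gap to one gap of a shorter chain. Let $\Pi_y$ project on $\Phi^{-1}(y)$. For $\psi\ge0$ define

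$$
\psi'(y)=\|\Pi_y\psi\|,\qquad a_k(y)=\|\Pi_y\phi_k\psi\|.
$$

If gap $k$ is added to the new gap $i$, then $a_k(y)\le\psi'(y+\mathbf e_i)$. If it is discarded, then $a_k(y)\le\psi'(y)$. Since $\langle T_k\rangle\le2\sum_ya_ka_{k+1}$, *a hopping term that survives in the shorter chain cannot decrease*. A term next to a discarded gap becomes a free end.

*Splicing.* Label the gaps of one $A$-run $1,\dots,m$, so that gaps $0$ and $m+1$ are of type $F$. Discard gaps $2,\dots,m-1$. Replace the other four by two adjacent $F$ gaps,

$$
y_-=h_0+h_m,\qquad y_+=h_1+h_{m+1}. \tag{15}
$$

The holes at each end of the run are thus sent to the opposite side. The new string is $b$ with the run deleted, and is admissible.

Put $u=\psi'(y+\mathbf e_-)$, $v=\psi'(y+\mathbf e_+)$ and $D_k=\|\Pi_y(\phi_k-\phi_{k+1})\psi\|^2$. Then

$$
a_0,a_m\le u,\qquad a_1,a_{m+1}\le v,\qquad D_k\ge(a_k-a_{k+1})^2 .
$$

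The probability that the left $F$ gap contains a hole rises by $d=\sum_y(u^2-a_0^2)$. This raises the kinetic term on its left by at most $d$, and lowers its contact energy by $U_Fd\ge2d$. The same holds on the right. The particle between the two new gaps has kinetic term $\sum_y(u-v)^2$.

Let $\Delta$ be the energy lost in the splice, minus $mg_A$. Using $g_A\le\varepsilon$, we obtain

$$
\Delta\ge\sum_y\Gamma(y)-\varepsilon S+p\sum_{k=2}^{m-1}\langle P_k\rangle,\qquad S=\sum_{k=1}^m\langle P_k\rangle, \tag{16}
$$

where

$$
\Gamma=\sum_{k=0}^mD_k+(u^2-a_0^2)+(v^2-a_{m+1}^2)-(u-v)^2 .
$$

Suppose $u\ge v$. Then $a_1\le v\le u$, and

$$
(u-v)^2\le(u-a_1)^2\le(a_0-a_1)^2+u^2-a_0^2 .
$$

Consequently

$$
\Gamma\ge\sum_{k=1}^mD_k+v^2-a_{m+1}^2\ge0. \tag{17}
$$

The mirror inequality holds if $v>u$. For $J\ge2$ this already gives $\Delta\ge0$. The remaining estimates supply the last term of (14) and cover $J<2$.

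We splice runs one after another, starting from the ground state of $\mathcal H_b$. A splice does not change the distribution of the gaps in other $A$-runs, so (12) remains valid for them. Fix $m_0=8000$.

*Runs with $m\le m_0$.* Take $y$ with $u\ge v$. Let $w_j$ be the norm of $\psi$ on the set $\{\Phi(h)=y+\mathbf e_+,\ h_1=j\}$. It vanishes for $j>y_++1$.

For $0\le j\le y_+$, the components with $h_1=j$ of $\Pi_y\phi_1\psi$ and $\Pi_y\phi_{m+1}\psi$ have norms $w_{j+1}$ and $w_j$. Also $v^2-a_{m+1}^2=w_{y_++1}^2$. By (17) and Cauchy–Schwarz,

$$
\sum_{j\ge0}(w_{j+1}-w_j)^2\le m\Gamma,\qquad |a_k-a_1|\le\sqrt{m\Gamma}\quad(1\le k\le m).
$$

Now $a_1^2=\sum_{j\ge1}w_j^2$. Comparing $w$ with its shift by an integer $R\ge1$ gives

$$
a_k\le2R\sqrt{m\Gamma}+\Big(\sum_{j>R}w_j^2\Big)^{1/2}.
$$

For $v>u$ the same bound holds with $h_m$ in place of $h_1$. Square it, sum over $y$ and $k$, and use (12):

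$$
S\le8R^2m^2\sum_y\Gamma+2m\left[\Pr(h_1>R)+\Pr(h_m>R)\right]\le8R^2m^2\sum_y\Gamma+\frac{6m\Lambda}{R}S .
$$

With $R=12m\Lambda$, Eq. (16) gives

$$
\Delta\ge\left[(48m_0^2\Lambda)^{-2}-\varepsilon\right]S. \tag{18}
$$

For $\varepsilon>0$ we have $\Lambda\le1+(\theta\varepsilon)^{-1/3}$, so $\varepsilon\Lambda^2\to0$ as $\varepsilon\to0$. The bracket is therefore positive if $\varepsilon_1$ is small enough.

*Runs with $m>m_0$, when $p\ge4\varepsilon$.* Put $z=p-\varepsilon>0$. By (17) and its mirror, $\sum_y\Gamma\ge\langle K_1+K_{m-1}\rangle$. Moreover,

$$
\langle K_1+zP_2\rangle\ge\left(\sqrt{\langle P_1\rangle}-\sqrt{\langle P_2\rangle}\right)^2+z\langle P_2\rangle\ge\frac z{1+z}\langle P_1\rangle,
$$

and likewise at the other end. Hence

$$
\Delta\ge\Big(\frac z{1+z}-\varepsilon\Big)\langle P_1+P_m\rangle .
$$

The coefficient is positive because $z>0$, $z\ge3\varepsilon$ and $\varepsilon\le1/4$.

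For $p\ge4\varepsilon$ we can thus splice every run. What remains has energy at least $G(F^{N_F})\ge N_Fg_F$. This proves (14) in that case, which includes all $J\ge2$.

***Surface energy of a Haldane droplet.*** It remains to treat runs with $m>m_0$ when $0<\theta\varepsilon\le p<4\varepsilon$. We first splice all the short runs, and then cut the long ones out.

Take the marginals on the two sides of an $F$ gap $k$. Each of the two adjacent kinetic terms rises by at most $\langle C_k\rangle$, and the discarded term $U_FC_k$ pays for both. Thus

$$
G(b_1Fb_2)\ge G(b_1)+G(b_2), \tag{19}
$$

where the empty string has energy zero. Isolating a long run discards at most two $F$ gaps.

Let $\chi(x)=\Lambda^{-1/2}\sin(\pi x/2\Lambda)$ for $0\le x\le2\Lambda$, and $\chi=0$ elsewhere. Since $p\le1$, we have $\Lambda\le2p^{-1/3}$. Using $\chi$ as a trial state for one gap,

$$
g_F\le G(F)\le\frac{\pi^2}{2\Lambda^2}+p\Lambda\le7p^{2/3}.
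$$

By (11) and (19), the next lemma leaves a surplus of at least $p^{2/3}$ for each long run. It therefore completes the proof of the Proposition.

**Lemma 2.** *If $\varepsilon>0$ is small enough in terms of $\theta$, $\theta\varepsilon\le p<4\varepsilon$ and $m>m_0$, then $G(A^m)\ge mg_A+15p^{2/3}$.*

*Proof.* We return to site occupations $\eta_x$, $x\in\mathbb Z$. Let $\sigma_x$ exchange sites $x$ and $x+1$. The spinless Hamiltonians satisfy

$$
H_X+2N=\sum_x(1-\sigma_x+U_X\eta_x\eta_{x+1}). \tag{20}
$$

Put $\nu=g_A+p=\mu_A+2$, so that $0\le\nu\le5\varepsilon$. For a normalized state $\Psi\geq 0$ define

$$
d_x=\langle1-\sigma_x\rangle,\qquad\rho_x=\langle\eta_x\rangle,\qquad
\mathcal E=\sum_x\left(d_x+\varepsilon\langle\eta_x\eta_{x+1}\rangle-\nu\rho_x\right).
$$

Let $\Omega(\ell)$ be the minimum of $\mathcal E$ over states supported on sites $1,\dots,\ell$, with any number of particles. By (2), $\Omega(\ell)/\ell\to-p$. Two copies separated by an empty site give $\Omega(2\ell+1)\le2\Omega(\ell)$. Hence

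$$
\Omega(\ell)\ge-p(\ell+1). \tag{21}
$$

We also have $d_x=\|\eta_x(1-\sigma_x)\Psi\|^2\ge(\sqrt{\rho_x}-\sqrt{\rho_{x+1}})^2$. For a state in the box this implies

$$
\rho_x\le x\sum_{j=0}^{x-1}d_j. \tag{22}
$$

*Step 1: localization.* We use the standard IMS method [15]. Let $\psi$ be the ground state of $\mathcal H_{A^m}$, let $x_1<\dots<x_{m+1}$ be the positions, and set

$$
\Psi_s=\chi(x_1)\,\chi(x_{m+1}-s)\,\psi,\qquad s\in\mathbb Z .
$$

The squared norms sum to one. After summing over $s$, the two end hopping terms are multiplied by $\cos(\pi/2\Lambda)$, and all other terms are unchanged. This costs at most $\pi^2/2\Lambda^2$.

The state $\Psi_s$ lives in a box of length $\ell=s+2\Lambda-1$. On its support, $\ell\le m+\sum_kh_k+4\Lambda$. So some normalized $\Psi_s$ satisfies

$$
\mathcal E+p\ell\le G(A^m)-mg_A+13p^{2/3}.
$$

It suffices to prove $\mathcal E+p\ell\ge28p^{2/3}$ for every state of $m+1$ particles on $\ell$ sites.

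*Step 2: boxes with $10\varepsilon\ell^2\le1$.* Summing (22) gives $\sum_xd_x\ge(m+1)/\ell^2$. Since $\nu\le1/2\ell^2$,

$$
\mathcal E+p\ell\ge\frac m{2\ell^2}+p\ell\ge\frac32m^{1/3}p^{2/3}\ge30p^{2/3}.
$$

*Step 3: density near a wall.* Now let $10\varepsilon\ell^2>1$, and let $\Psi\ge0$ attain $\Omega(\ell)$. We identify a nonnegative state with the probability law $\Psi^2$. The overlap $\langle\sigma_x\rangle$ is multiplicative for a pair of independent configurations. By Cauchy–Schwarz, it cannot decrease when the same function is applied at every site.

Put $r=\lceil1/(2\sqrt\varepsilon)\rceil$. Let $\vartheta_x$ vanish for $x\le r$, rise linearly to $\pi/2$ at $x=2r$, and stay constant afterwards. Replace $\eta_x$ by $\eta_x\xi_x$, where the $\xi_x\in\{0,1\}$ are independent with means $\sin^2\vartheta_x$.

The terms $d_0,\dots,d_{r-1}$ then vanish. The overlap of $\xi$ on bond $x$ is $\cos^2(\vartheta_{x+1}-\vartheta_x)$, so any other $d_x$ rises by at most $(\vartheta_{x+1}-\vartheta_x)^2$. The interaction does not rise, and at most $2r$ particles are lost. Minimality of $\Psi$ gives

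$$
\sum_{x=0}^{r-1}d_x\le\frac{\pi^2}{4r}+10\varepsilon r\le20\sqrt\varepsilon .
$$

By (22), $\rho_x\le20x\sqrt\varepsilon$ for $1\le x\le r$.

*Step 4: overlapping two droplets.* Define $k$ by $k+1=\lfloor\sqrt{\theta/\varepsilon}/100\rfloor$. Then $k+1\le\min(r,\ell)$. Let $\tilde\eta$ be an independent mirror copy of $\eta$ on sites $k+1-\ell,\dots,k$. The configuration $\max(\eta_x,\tilde\eta_x)$ lives on $2\ell-k$ sites.

Its kinetic terms are at most $d_x+\tilde d_x$. Its interaction has at most $2k$ additional cross terms, and particles are lost only on the $k$ shared sites. By Step 3, these two effects cost at most

$$
(2k\varepsilon+k\nu)\cdot400(k+1)^2\varepsilon\le0.28\,k\theta\varepsilon\le pk/2 .
$$

Thus $\Omega(2\ell-k)\le2\Omega(\ell)+pk/2$. Together with (21), this gives

$$
\Omega(\ell)+p\ell\ge p(k-2)/4 .
$$

Finally, $p^{1/3}k\ge(\theta\varepsilon)^{1/3}k\to\infty$ as $\varepsilon\to0$. The right side therefore exceeds $28p^{2/3}$ for small $\varepsilon$. ∎

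***Proof of Theorem 1.*** *Range of pressures.* For $J\ge2$ we have $p_A=0<p_F$, and the Proposition holds at every $p>0$.

For $J<2$, Eq. (20) gives

$$
\min(U_X,2)\,\rho^3\le e_X(\rho)+2\rho\le U_X\rho^2 .
$$

The upper bound comes from a uniform product state. The lower bound comes from comparing (20) with $\min(U_X,2)/2$ times the free fermion operator. The latter has energy $2\rho-(2/\pi)\sin\pi\rho\ge2\rho^3$ per site.

The tangent to $e_X(\rho)+2\rho$ at $n$ has intercept $-p_X$ and slope at least $\min(U_X,2)n^2$. It lies below $U_X\rho^2$. Evaluating it at $\rho=n^2/2$ for $A$, and at $\rho=n^2/4$ for $F$, gives

$$
p_A\ge\theta\varepsilon,\qquad p_F\ge\theta,\qquad\theta=n^4/4 .
$$

Take $\varepsilon_0=\min(\varepsilon_1(\theta),\theta)$. Since $n<1$, we have $p_A<\varepsilon<p_F$. The Proposition holds for all $p\ge p_A$.

In both cases $n_F(p)<n<n_A(p)$ on $(p_A,p_F)$. Hence $(\mu_F-\mu_A)'=1/n_F-1/n_A>0$ there.

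*Energy.* Given a spin sequence, label the $\downarrow\downarrow$ gaps $F$ and all other gaps $A$. This lowers the coupling of the $N_{\uparrow\uparrow}$ gaps between up spins. The total spin is $N_{\uparrow\uparrow}-N_F+O(1)$. If $h_0$ and $h_N$ count the holes outside the end particles, then

$$
H+2N+p(L-N)\ge\mathcal H_b^0-\delta N_F+\delta N_{\uparrow\uparrow}+p(h_0+h_N)-O(1). \tag{23}
$$

Every interior $A$-run contains both gaps next to some up spin, so its length is at least two. The padded string $\hat b=FAA\,b\,AAF$ is therefore admissible. Subadditivity gives $G^0(b)\ge G(\hat b)-O(1)$. Equations (10), (14) and (23) now yield

$$
e(n,\delta)\ge n\min\{\mu_A(p),\,\mu_F(p)-\delta\}-p. \tag{24}
$$

In the three ranges of (3), take $p=p_A$, the solution of $\mu_F-\mu_A=\delta$, and $p=p_F$, respectively. When this pressure is zero, let $p\downarrow0$. This gives (3) as a lower bound.

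The bound is attained by the alternating state, by two adjacent domains of densities $n_A$ and $n_F$, and by the polarized state, respectively.

*Number of domains.* Let $\delta_1<\delta<\delta_2$. Since (24) is an equality, every nonnegative term dropped in deriving it is $o(L)$. This applies to $N_{\uparrow\uparrow}$, to $\langle h_0+h_N\rangle$, and to the last term of (14). It also applies to the excess of both $\langle\mathcal H_b^0\rangle$ and $G(\hat b)$ over $N_Ag_A+N_Fg_F$.

In the ground state of $\mathcal H_{\hat b}$, the hopping at a junction of two runs is at most $2\sqrt{\langle P_k\rangle}$, where $k$ is the adjacent $A$ gap. By Cauchy–Schwarz these terms sum to $o(L)$. Removing them gives

$$
\sum_{\text{runs }X^q}\left[G^0(X^q)-qg_X\right]=o(L). \tag{25}
$$

Every summand is nonnegative by (10). We claim that it is positive for each $F$-run.

Suppose instead that $G^0(F^q)=qg_F$, with a ground state containing $M$ holes. By (10), the product of two copies is a ground state of $\mathcal H^0_{F^{2q}}$. By the Perron–Frobenius theorem it is positive on all configurations with $2M$ holes. This forces $M=0$. Then $g_F=U_F$, so $n_F=1$, a contradiction.

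For each fixed $q$, there are thus only $o(L)$ $F$-runs of length $q$. At most $L/Q$ runs are longer than $Q$, and $Q$ is arbitrary. So there are $o(L)$ runs in all. Together with $N_{\uparrow\uparrow}=o(L)$, this proves (i).

*Densities.* Remove from $\mathcal H_b^0$ the $o(L)$ hopping terms between domains, counting $\uparrow\uparrow$ domains as type $A$. In the ground state of $H$,

$$
\sum_D\langle\mathcal H_D^0-q_Dg_{X(D)}\rangle=o(L).
$$

Each $\mathcal H_D^0$ conserves $\ell_D$. In each sector of fixed $\ell_D$, apply (10) at the two pressures $p\pm\gamma$. Since $g_X'=1/n_X-1$,

$$
\mathcal H_D^0-q_Dg_X(p)\ge\gamma\,|\ell_D-q_D/n_X|-q_D\,o(\gamma).
$$

Sum over $D$, let $L\to\infty$, and then let $\gamma\to0$. This proves (ii).

It follows that $N_A/n_A+N_F/n_F=L+o(L)$, while $N_A+N_F=nL+o(L)$. Solving for $N_F$ gives (iii). ∎

***Breakdown at weak coupling.*** Let $e_M(n,\delta)$ be the lowest energy per site of a mixture of macroscopic alternating and polarized domains. It is the convex envelope of $\min\{e_A(\rho),e_F(\rho)-\delta\rho\}$ at $\rho=n$. Equivalently, it is the supremum over $p>0$ of the right side of (24).

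**Theorem 3.** *For all sufficiently small $J>0$ and all $n\in(n_F(2-J),1)$, one has $e(n,\delta)<e_M(n,\delta)$ on an interval of fields around the value $\delta_*$ of Eq. (7). There, every ground state has a number of domain walls proportional to $L$.*

The mechanism is that one bound state in a one dimensional well can beat the semiclassical energy, as observed by Lieb and Thirring [16]. Periodic phases also appear in the weakly coupled Falicov–Kimball chain [17].

*Proof.* Take $p=\varepsilon$ and $\delta=\delta_*$. Then $g_A=g_F-\delta=\varepsilon$, and $e_M=\mu_An-p$ for $n_F\le n\le1$. Consider one hole on the string $b=A^RF^rA^R$, with $R$ even and $r=\lfloor\pi/(2\sqrt J)\rfloor$. In this sector,

$$
\mathcal H_b^0=2R\varepsilon+rU_F-\nabla^2-2J\,\mathbb 1_F ,
$$

where $\nabla^2$ is the lattice Laplacian with Dirichlet ends.

A continuum square well of depth $2J$ and width $\pi/(2\sqrt J)$ has lowest eigenvalue $-J$. Sample its eigenfunction on the lattice and take $R$ large. The last two terms then contribute at most $-J(1+o(1))$ as $J\to0$.

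Particle–hole symmetry and $e_F(x)\ge-(2/\pi)\sin\pi x$ give

$$
U_F-g_F\le\max_{0\le x<1}\frac{2Jx-2x+(2/\pi)\sin\pi x}{1-x}=\frac{2(2J)^{3/2}}{3\pi}(1+o(1)).
$$

The last step uses that the numerator is negative for $x>\sqrt J$. Combining the two estimates,

$$
\langle\mathcal H_b^0\rangle-2Rg_A-rg_F\le-\Big(1-\frac{2\sqrt2}3+o(1)\Big)J<0 .
$$

Repeat this state periodically. Since $R$ is even, all its $F$ runs can point down. We obtain a phase whose energy per site lies strictly below the line $\mu_A\rho-p$. Because $n_F<n<1$, a positive fraction of it can be mixed with the two homogeneous phases at total filling $n$. Hence $e<e_M$ at $\delta_*$, and by continuity at nearby fields.

Finally, consider a state with $W$ walls. Removing the hopping at the walls and using (10) bounds its energy below by $Le_M-O(W)-o(L)$. A ground state must therefore have $W$ proportional to $L$. ∎

***Conclusions.*** We have determined the ground state phase diagram of the $t$–$J_z$ chain at every filling and field for all $J_z\ge2t$, and in a window below $2t$. In that window, Haldane conducting domains coexist with a polarized liquid of lower density, until the field compresses them into an insulator. Theorem 1 controls bulk properties. It shows that typical domains grow without bound, but does not fix their exact number in a finite chain.

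Our estimates give only a very small $\varepsilon_0(n)$, and do not reach the value $J_z=1.5t$ simulated in [4]. At such couplings we have proved the plateau of Theorem 2 and the upper bound $e\le e_M$, but not equality. Theorem 3 shows that equality cannot hold for all couplings and fillings. The boundary between the two regimes, and the structure of the weak coupling ground states, remain open.

**References**

[1] A. Keselman and E. Berg, Phys. Rev. B **91**, 235309 (2015).

[2] S. Fazzini, L. Barbiero, and A. Montorsi, Phys. Rev. Lett. **122**, 106402 (2019).

[3] R. Thorngren, A. Vishwanath, and R. Verresen, Phys. Rev. B **104**, 075132 (2021).

[4] A. Montorsi, S. Fazzini, and L. Barbiero, Phys. Rev. A **101**, 043618 (2020); arXiv:1910.11051.

[5] C. D. Batista and G. Ortiz, Phys. Rev. Lett. **85**, 4755 (2000).

[6] T. Rakovszky, P. Sala, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. B **101**, 125126 (2020).

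[7] P. Lemberger, J. Phys. A **25**, 715 (1992).

[8] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).

[9] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 (1966); **150**, 327 (1966); **151**, 258 (1966).

[10] K. K. Kozlowski, Commun. Math. Phys. **357**, 1009 (2018).

[11] J. des Cloizeaux and M. Gaudin, J. Math. Phys. **7**, 1384 (1966).

[12] H. Takahashi, Proc. Phys.-Math. Soc. Japan **24**, 60 (1942).

[13] N. M. Bogoliubov, A. G. Izergin, and N. A. Kitanine, Nucl. Phys. B **516**, 501 (1998).

[14] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[15] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[16] E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.

[17] J. K. Freericks, Ch. Gruber, and N. Macris, Phys. Rev. B **53**, 16189 (1996).
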